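\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\def\R{\mathbb R}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\p{\mathcal P}
\def\T{\mathcal T}
\def\bc{\mathbf c}
\def\bd{\mathbf d}
\def\eps{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk_{psd}}
\DeclareMathOperator{\viol}{viol}

\title[Sizes of BME relaxations]{Tight Size Bounds for Linear and Semidefinite Relaxations of Balanced Minimal Evolution Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The balanced minimal evolution (BME) tree on $n$ taxa minimizes a linear function over the BME polytope, and much work has gone into describing or relaxing that polytope. We determine how large such a description must be. Every linear or semidefinite program that projects onto the polytope has size $n^{\Omega(n)}$, whatever auxiliary variables it uses. Up to the constant in the exponent, this is the cost of listing all the trees. More generally, when $\eps$ is at most a fixed negative power of $n$, the smallest relaxation with relative error $\eps$ on all metrics has size $\min\{n,\log(1/\eps)\}^{\Theta(n)}$. The lower bound is unconditional. The upper bound comes from a dynamic program, which also finds a $(1+\eps)$-optimal tree in time $2^{O(n)}$ for each fixed $\eps>0$.
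\end{abstract}

\maketitle

\section{Introduction}

A central task of \emph{phylogenetics} is to infer the tree of descent of a set of species, or taxa, from estimates of the distances between them. \emph{Balanced minimal evolution} (BME) assigns a length to each candidate tree by a formula of Pauplin \cite{Pauplin} and selects the shortest. The criterion is statistically consistent \cite{DG}, and neighbor joining is a greedy heuristic for it; see \cite{EHPY}.

Here are the details. A \emph{tree} will mean an unrooted tree whose leaves are labeled by $[n]=\{1,\dots,n\}$, with $n\ge4$, and whose internal nodes have degree $3$. There are $(2n-5)!!$ of these. Let $l_{ij}(t)$ count the internal nodes between the leaves $i$ and $j$ of $t$, and let $\bc(t)\in\R^{\binom n2}$ have coordinates
\[
c_{ij}(t)=2^{-l_{ij}(t)}.
\]
These satisfy the \emph{Kraft equalities} $\sum_{j\ne i}c_{ij}(t)=1$, so the sum of all coordinates is $n/2$. Given a vector $\bd$ of distances, the BME problem asks for
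\[
\opt(\bd)=\min_t\ \bd\cdot\bc(t).
\]
This is a linear program over the \emph{BME polytope} $\p_n$, the convex hull of the vectors $\bc(t)$.

To solve that program we need inequalities. One may look for facets of $\p_n$, but one may also add auxiliary variables, use semidefinite constraints, or accept a small error. Each of these can shrink a description enormously. The following definition allows all three.

\begin{defi}
A set $R\subseteq\R^{\binom n2}$ has a \emph{semidefinite lift of size $r$} if it is an affine image of a set $\{w:\mathcal A(w)\succeq0\}$, where $w$ ranges over a real affine space of any finite dimension and $\mathcal A$ is an affine map to the symmetric $r\times r$ matrices. The lift is \emph{linear} if $\mathcal A$ is diagonal, so that it is a linear program with $r$ inequalities and any number of equations. The set $R$ is a \emph{relaxation} if it contains $\p_n$. It is \emph{$\eps$-accurate} if
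\[
\bd\cdot\bc\ \ge\ (1-\eps)\opt(\bd)\qquad\text{for all $\bc\in R$ and all metrics $\bd$ on $[n]$.}
\]
\end{defi}

The least size of a linear or semidefinite lift of $\p_n$ itself is its linear or semidefinite \emph{extension complexity}. A \emph{cherry} is a pair of leaves with a common neighbor. A \emph{split} is a partition of the leaves into two nonempty parts, and a tree \emph{displays} it if deleting one edge separates those parts. Logarithms are to base $2$, and all implied constants are absolute.

\section{New Results}

Our main result is Theorem~\ref{t:main}, which together with Theorem~\ref{t:upper} determines the size of the best relaxation of $\p_n$ up to the constant in the exponent. There is a constant $C$ such that for $0\le\eps\le n^{-C}$ the smallest lift of an $\eps$-accurate relaxation has size
\[
\min\{n,\log(1/\eps)\}^{\Theta(n)}.
\]
This holds for linear and for semidefinite lifts. In particular, both extension complexities of $\p_n$ are $n^{\Theta(n)}$. No family of $2^{O(n)}$ inequalities, in any set of variables, describes the polytope or even gives the optimal length to within relative error $n^{-C}$.

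In Corollary~\ref{c:mip} we deduce that an exact mixed-integer formulation of size $2^{o(n\log n)}$ needs $\Omega(n\log n)$ binary variables.

The geometric step is Theorem~\ref{t:face}. It finds faces of $\p_n$ that encode systems of $\Theta(n)$ constraints in which each variable carries $\Theta(\log n)$ bits.

Theorem~\ref{t:upper} is constructive. For every $0<\eps\le1/4$ it finds a tree of length at most $(1+\eps)\opt(\bd)$, for a metric $\bd$, in $(\log(1/\eps))^{O(n)}$ arithmetic operations.

\section{Previous results}

Eickmeyer, Huggins, Pachter and Yoshida \cite{EHPY} introduced $\p_n$, and Haws, Hodge and Yoshida \cite{HHY} found its clade-faces. Forcey, Keefe and Sands \cite{FKS1,FKS2} found several families of facets, among them exponentially many split-facets. They assembled these into a relaxation with $O(2^n)$ inequalities, the \emph{splitohedron}, and proposed to improve it by finding more. Further facets appear in \cite{CPW}. Recent work develops compact integer programs \cite{CPB,LS} and semidefinite relaxations \cite{Skums}. Fiorini and Joret \cite{FJ} proved that the problem is NP-hard on metrics, and gave a $2$-approximation for that case. We know of no earlier lower bound on the size of lifts of $\p_n$, and of no earlier single-exponential approximation scheme.

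The natural comparison is the traveling salesman polytope. The dynamic program of Held and Karp \cite{HK} gives it a linear lift of size $O(n^22^n)$, and Rothvoss \cite{Roth} proved that size $2^{\Omega(n)}$ is necessary. The two polytopes have the same dimension, and both have $n^{\Theta(n)}$ vertices. Table~\ref{tab} shows that the BME polytope is the harder one.

\begin{table}[ht]
\begin{tabular}{|l|c||c|}
\hline
polytope & relative error & least size of a linear lift\\
\hline\hline
traveling salesman & $0$ & $2^{\Theta(n)}$\\
\hline\hline
BME & $0$ & $2^{\Theta(n\log n)}$\\
\hline
BME & $2^{-L}$, \ $C\log n\le L\le n$ & $2^{\Theta(n\log L)}$\\
\hline
BME & fixed $\eps>0$ & $2^{O(n)}$\\
\hline
\end{tabular}
\medskip
\caption{The first row is from \cite{HK,Roth}. The other three are new, and hold for semidefinite lifts too.}\label{tab}
\end{table}

Lower bounds for lifts are proved by way of matrix factorizations \cite{Yan,FMPTW,GPT}. We use a matrix that counts violated parity constraints on an expander, as did G\"o\"os, Jain and Watson \cite{GJW}. We follow the strategy of Lee, Raghavendra and Steurer \cite{LRS}, which turns a small semidefinite factorization into an approximate sum of squares of low degree. The bounds in those papers are too weak for our purpose: the first concerns linear lifts and loses a logarithm in the exponent, and the second is only stretched exponential. The linear lower bounds of \cite{KMR} need alphabets too large to fit into our trees. We therefore prove the bound that we need, Proposition~\ref{p:rank}, in full. We claim no priority for that auxiliary bound on its own.

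The device of fixing in advance how often each value occurs is borrowed from the work of Cygan et al.\ on subgraph isomorphism \cite{Cygan}. Their lower bounds assume the Exponential Time Hypothesis. Ours use no complexity assumption.

\section{Connection to constraint satisfaction}

A uniformly random embedding of a tree $t$ in the plane gives a random cyclic tour of its leaves. Semple and Steel \cite{SS} showed that $i$ and $j$ are neighbors on this tour with probability $2c_{ij}(t)$. So $\bd\cdot\bc(t)$ is half the expected length of the tour, and by the triangle inequality
\begin{equation}\label{e:diam}
\opt(\bd)\ge\max_{i,j}d_{ij}\qquad\text{for every metric }\bd.
\end{equation}

For a set $S$ of leaves put $\cut_S(t)=\sum_{i\in S,\,j\notin S}c_{ij}(t)$. The next lemma is the split inequality of \cite{FKS2}, with a gap that is also recorded in \cite[Theorem 2]{CPB}.

\begin{lemma}\label{l:cut}
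If $t$ displays the split $\{S,S^c\}$ then $\cut_S(t)=1$. Otherwise $\cut_S(t)\ge3/2$.
\end{lemma}
\begin{proof}
The expected number of steps of the tour between $S$ and $S^c$ is $2\cut_S(t)$. There are always at least two such steps, and exactly two if the split is displayed. If it is not displayed, it is incompatible with a split of $t$. Hence there are $i,i'\in S$ and $j,j'\notin S$ such that an edge of $t$ separates $i,j$ from $i',j'$. Reflecting one side of this edge shows that the cyclic orders $(i,j,i',j')$ and $(i,j,j',i')$ each have probability $1/2$. The first forces at least four steps between $S$ and $S^c$, so the expectation is at least $3$.
\end{proof}

We will construct our faces in stages. For sets of trees $\T\supseteq\T'$, a \emph{test for $\T'$ in $\T$} is an affine function of $\bc$ that vanishes on $\T'$ and is at least $1$ on $\T\setminus\T'$. If $\T$ is the vertex set of a face, then so is $\T'$.

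Suppose that $n$ is even. Call half of the leaves \emph{anchors} and the other half \emph{tokens}. Put $\chi_i=1$ for anchors and $\chi_i=-1$ for tokens.

\begin{lemma}\label{l:cherry}
Let $\T_1$ be the set of trees in which every leaf lies in a cherry consisting of an anchor and a token. Then $2n+8\sum_{i<j}\chi_i\chi_jc_{ij}$ is a test for $\T_1$ in the set of all trees.
\end{lemma}
\begin{proof}
Choose an edge with internal endpoints $\rho,\rho'$, and direct the other edges away from it. Put $\mu_i=\chi_i$ for a leaf. For an internal node $v$ with children $v',v''$ put $\mu_v=(\mu_{v'}+\mu_{v''})/2$. Grouping the pairs of leaves by where their paths meet gives
\[
\sum_{i<j}\chi_i\chi_jc_{ij}=\mu_\rho\mu_{\rho'}+\frac12\sum_{v}\mu_{v'}\mu_{v''},
\]
where $v$ runs over the internal nodes. We have $\frac12\mu_{v'}\mu_{v''}=\mu_v^2-\frac14(\mu_{v'}^2+\mu_{v''}^2)$, and every node but $\rho$ and $\rho'$ is a child exactly once. Therefore
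\[
\frac n4+\sum_{i<j}\chi_i\chi_jc_{ij}
=\mu_\rho^2+\mu_\rho\mu_{\rho'}+\mu_{\rho'}^2+\frac34\sum_{v\ne\rho,\rho'}\mu_v^2
\ \ge\ \frac12\sum_v\mu_v^2 .
\]
All the internal $\mu_v$ vanish exactly when the sibling of each leaf is a leaf of opposite sign, that is, on $\T_1$. There the expression is $0$. For any other tree take a lowest internal node with $\mu_v\ne0$. Its children have values in $\{0,\pm1\}$, so $|\mu_v|\ge1/2$ and the expression is at least $1/8$.
\end{proof}

A tree $t\in\T_1$ is specified by a tree $\hat t$ on the anchors and a bijection $\sigma$ from tokens to anchors. We say that token $i$ \emph{sits at} $\sigma(i)$. For anchors $a\neq a'$ and tokens $i\ne j$ we have
\begin{equation}\label{e:coords}
\begin{gathered}
c_{aa'}(t)=\tfrac14c_{aa'}(\hat t),\qquad c_{ij}(t)=\tfrac14c_{\sigma(i)\sigma(j)}(\hat t),\\
c_{ia}(t)=\begin{cases}\frac12&\text{if }a=\sigma(i),\\ \frac14c_{\sigma(i)a}(\hat t)&\text{otherwise.}\end{cases}
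\end{gathered}
\end{equation}

\begin{lemma}\label{l:host}
Let $n\ge8$, fix a tree $t_0$ on the anchors, and let $\T_2=\{t\in\T_1:\hat t=t_0\}$. There is a test for $\T_2$ in $\T_1$ with coefficients $O(n)$. For each token $i$ and anchor $a$ there is a linear function $\xi_{ia}$, with coefficients at most $4$ in absolute value, which on $\T_2$ equals $1$ if $\sigma(i)=a$ and $0$ otherwise.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:cut}, the sum of $2(\cut_S(\hat t)-1)$ over the splits of $t_0$ is $0$ when $\hat t=t_0$ and at least $1$ otherwise. By \eqref{e:coords} it is an affine function of $\bc(t)$.

Let $P$ be the matrix with zero diagonal and entries $c_{aa'}(t_0)$ elsewhere. It is stochastic by the Kraft equalities. On $\T_2$ the vector $(c_{ia})_a$ is row $\sigma(i)$ of $\frac12I+\frac14P$. That matrix has inverse $2\sum_{k\ge0}(-P/2)^k$, whose entries are at most $4$ in absolute value. Multiplying $(c_{ia})_a$ by the inverse gives $(\xi_{ia})_a$.
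\end{proof}

Thus we may prescribe any \emph{host} tree $t_0$, let the tokens move freely over its leaves, and read their positions linearly. We now choose a host in which those positions encode a constraint system.

\begin{defi}
A \emph{constraint system} over $[Q]$, where $Q\ge2$, consists of \emph{left variables}, \emph{right variables} and \emph{constraints}. We call all of these \emph{items}. Each constraint $e$ has a left variable $u(e)$, a right variable $v(e)$ and a relation $\Sigma_e\subseteq[Q]^2$. A \emph{solution} is a map $\phi$ from the variables to $[Q]$ with $(\phi(u(e)),\phi(v(e)))\in\Sigma_e$ for every $e$. A solution gives each item a \emph{type}: $(\phi(u),*)$ for a left variable $u$, $(*,\phi(v))$ for a right variable $v$, and $(\phi(u(e)),\phi(v(e)))$ for a constraint $e$. Its \emph{profile} lists the number of items of each type.
\end{defi}

There are at most $3Q^2$ types, so a system with $m$ items has at most $(m+1)^{3Q^2}$ profiles. A \emph{score} is a function $\Psi(\phi)=\sum_u\psi_u(\phi(u))$ that is at least $1$ on every solution, where $u$ runs over the left variables and $\psi_u:[Q]\to\{0,1\}$.

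\begin{theorem}\label{t:face}
There is a constant $C_0$ with the following property. Take a constraint system over $[Q]$ with $m$ items, a profile $\pi$ of one of its solutions, and $n\ge C_0(m+Q^4)$. Then $\p_n$ has a face, with vertex set $\mathcal F$, and there is a map $t\mapsto\phi_t$ from $\mathcal F$ to the solutions, such that:
\begin{enumerate}
\item every solution with profile $\pi$ is $\phi_t$ for some $t\in\mathcal F$;
\item for every score $\Psi$ there are a number $\kappa$ and a metric $\bd$, with entries at most $(2^{Q^2}n)^{C_0}$, satisfying
\[
\opt(\bd)\ge\kappa+1\qquad\text{and}\qquad \bd\cdot\bc(t)=\kappa+\Psi(\phi_t)\quad\text{for all }t\in\mathcal F.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume for now that $n$ is even.

\emph{The host.} Start with a path, the \emph{spine}, whose nodes are numbered by the integers from $-2Q^2$ to $Q^2+2Q$. Put $g=\lceil\log m\rceil+1$, and give each type a position and a height as follows.
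\[
\begin{array}{c|c|c}
\text{type}&\text{position}&\text{height}\\ \hline
(\alpha,*)&2Q\alpha-2Q^2-1&g\\
(\alpha,\beta)&Q\alpha-\beta&g+Q\alpha+\beta\\
(*,\beta)&Q^2+2Q-2\beta&g
\end{array}
\]
The positions are distinct interior nodes of the spine. Those in the first row are negative, those in the second lie in $[0,Q^2-1]$, and those in the third are at least $Q^2$.

For each type, let $k\ge0$ be least such that $2^k$ is at least the number of items of that type in $\pi$. Then $k<g$. Join the root of a complete binary tree of depth $k$ to the position of the type, by a path whose length puts the $2^k$ leaves at the prescribed height from the spine. These leaves are the \emph{slots} of that type. Finally attach a new leaf to each node of degree $2$.

The result has $O(m+Q^2(Q^2+\log m))=O(m+Q^4)$ leaves. For $C_0$ large we can lengthen the spine, again attaching leaves, until there are exactly $n/2$. This tree is $t_0$. Write $\tau$ for distance in $t_0$, counted in edges. Adding two heights and a difference of positions, we find that for any slots of the types shown,
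\begin{equation}\label{e:dist}
\begin{aligned}
\tau\big((\alpha,*),(\alpha',\beta')\big)&=\tau_1+2Q(\alpha'-\alpha),&\quad \tau_1&=2g+2Q^2+1,\\
\tau\big((*,\beta),(\alpha',\beta')\big)&=\tau_2+2(\beta'-\beta),&\quad \tau_2&=2g+Q^2+2Q.
\end{aligned}
\end{equation}
So a slot of type $(\alpha',\beta')$ shows only $\alpha'$ to the left and only $\beta'$ to the right.

\emph{The face.} There are at least $m$ slots, so we may identify $m$ of the tokens with the items. Let $\T_3\subseteq\T_2$ be the set of trees in which each left variable sits at a slot of some type $(\alpha,*)$, each right variable at a slot of some type $(*,\beta)$, and each constraint $e$ at a slot whose type is in $\Sigma_e$. The sum of $\xi_{ia}$ over the excluded placements is a test for $\T_3$ in $\T_2$.

On $\T_3$, the entries $\alpha(i)$ and $\beta(i)$ of the type at which an item $i$ sits are linear combinations of the $\xi_{ia}$. For each constraint $e$, the functions
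\[
w_e=2Q\big(\alpha(e)-\alpha(u(e))\big),\qquad w'_e=2\big(\beta(e)-\beta(v(e))\big)
\]
are therefore linear and integer-valued on $\T_3$. By \eqref{e:coords} and \eqref{e:dist}, we also have
\[
2^{-w_e}=2^{\tau_1+1}c_{u(e),e},\qquad 2^{-w'_e}=2^{\tau_2+1}c_{v(e),e}.
\]
The convex function $\theta(w)=4(2^{-w}-1)+3w$ has $\theta(0)=0$ and $\theta(\pm1)=1$, so it is at least $1$ at every nonzero integer. Hence $\sum_e(\theta(w_e)+\theta(w'_e))$ agrees on $\T_3$ with an affine function of $\bc$. This is a test in $\T_3$ for the set $\mathcal F$ of trees on which all $w_e$ and $w'_e$ vanish.

For $t\in\mathcal F$ put $\phi_t(u)=\alpha(u)$ and $\phi_t(v)=\beta(v)$. This is a solution. Conversely, given a solution with profile $\pi$, there are enough slots to seat each item at a slot of its type, and the other tokens can fill the remaining anchors. This proves (1).

\emph{Odd $n$.} We begin with one extra test, $2-4c_{n-1,n}$, for the trees with the cherry $\{n-1,n\}$. Contracting that cherry gives a tree on $n-1$ leaves, whose coordinate for the pair $\{i,n-1\}$ is $c_{i,n-1}+c_{in}$ and whose other coordinates are unchanged. We apply the construction above to the contracted tree.

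\emph{The metric.} Let $\ell_1,\dots,\ell_j$ be the tests in order, so that $j\le5$. On $\mathcal F$ the score $\Psi(\phi_t)$ is a linear combination $\ell_{j+1}$ of the $\xi_{ia}$. All coefficients of these functions, including their constant terms, are bounded in absolute value by some $K=(2^{Q^2}n)^{O(1)}$ with $K\ge1$. So each function is bounded by $Kn$ on $\p_n$. Put
\[
\Lambda=3Kn,\qquad \ell=\sum_{i=1}^{j+1}\Lambda^{j+1-i}\ell_i .
\]
On $\mathcal F$ we have $\ell=\Psi(\phi_t)\ge1$. If the first test that a tree fails is $\ell_i$, then on that tree $\ell\ge\Lambda^{j+1-i}-2Kn\Lambda^{j-i}\ge1$.

Let $W=(2^{Q^2}n)^{O(1)}$ bound the coefficients of $\ell$, and let $d_{ij}$ be $3W$ plus the coefficient of $c_{ij}$. All the $d_{ij}$ lie in $[2W,4W]$, so $\bd$ is a metric. The coordinates of every tree sum to $n/2$, so $\bd\cdot\bc(t)-\ell(\bc(t))$ is a constant $\kappa$. This proves (2) for $C_0$ large enough.
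\end{proof}

Only $O(m+Q^4)$ leaves were needed, so $Q$ can be a power of $n$ while $m$ is proportional to $n$. This is the source of the logarithm in the exponent of our main theorem. We state it for unions of sets, so that it covers integer programs too.

\begin{theorem}\label{t:main}
There are constants $\gamma>0$ and $C$ such that the following holds for all large $n$. Let $0\le\eps\le n^{-C}$ and $L=\min\{n,\log(1/\eps)\}$, with $L=n$ when $\eps=0$. Suppose that $R_1,\dots,R_k$ are $\eps$-accurate sets, each with a semidefinite lift of size at most $r$, and that every vertex of $\p_n$ lies in one of them. Then
\[
kr\ \ge\ L^{\gamma n}.
\]
\end{theorem}

The proof is in Section~\ref{s:proof}.

\begin{cor}\label{c:tight}
For $\eps$ and $L$ as in Theorem~\ref{t:main}, the least size of a linear lift of an $\eps$-accurate relaxation of $\p_n$ is $L^{\Theta(n)}$, and the same holds for semidefinite lifts. Both extension complexities of $\p_n$ are $n^{\Theta(n)}$.
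\end{cor}
\begin{proof}
For the lower bounds take $k=1$, and note that $\p_n$ is $0$-accurate. Writing points as convex combinations of vertices gives a linear lift of $\p_n$ of size $(2n-5)!!=n^{O(n)}$. When $L<n$ we use Theorem~\ref{t:upper} below instead.
\end{proof}

\begin{cor}\label{c:mip}
Take a linear or semidefinite program of size $r$, and require $b$ of its variables to lie in $\{0,1\}$. Suppose that the projection of its feasible set contains every vertex of $\p_n$ and is $\eps$-accurate, with $\eps$ and $L$ as above. Then $2^br\ge L^{\gamma n}$.
\end{cor}
\begin{proof}
Each of the $2^b$ ways to fix the binary variables gives a set with a lift of size $r$. Apply Theorem~\ref{t:main} to these sets.
\end{proof}

\section{Enumeration}

For the upper bound we count the clades that can be told apart at a given precision. In this section $0<\eps\le1/4$, $L=\log(1/\eps)$ and $H=\lceil\log(n/\eps)\rceil$.

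\subsection{Number of truncated clades}
Root each tree at leaf $n$. A \emph{clade} is the subtree descending from any other node, and may be a single leaf. If leaf $i$ has depth $h_i$ in a clade, then $\sum_i2^{-h_i}=1$. The \emph{state} of the clade is the pair $(X,u)$, where $X$ is its leaf set, $u_i=2^{-h_i}$ if $h_i\le H$, and $u_i=0$ otherwise.

More generally, call $(X,u)$ a state if $\emptyset\ne X\subseteq[n-1]$, if $u\in\{0,1,\frac12,\dots,2^{-H}\}^X$ has sum at most $1$, and if $u=1$ in the case $|X|=1$.

\begin{lemma}\label{l:states}
There are at most $(e(L+5))^n$ states.
\end{lemma}
\begin{proof}
Every state has $\exp(n-n\sum_iu_i)\ge1$. Each taxon is absent, or has $u_i=0$, or has $u_i=2^{-h}$ for some $h$. Summing over all these choices bounds the number of states by
\[
e^n\Big(2+\sum_{h=0}^H\exp(-n2^{-h})\Big)^n .
\]
The terms with $2^h\le n$ add up to at most $e^{-1}+e^{-2}+e^{-4}+\cdots<1$. There are at most $L+2$ other terms, each less than $1$.
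\end{proof}

\subsection{Number of inequalities in the relaxation}
A \emph{join} is a pair of states $(X,u)$, $(X',u')$ with $X\cap X'=\emptyset$. It \emph{uses} these two states and \emph{produces} a state on $X\cup X'$, found by halving $u$ and $u'$ and replacing entries below $2^{-H}$ by $0$. Its \emph{contribution} is the vector with entry $u_iu'_j/2$ at each pair $\{i,j\}$ with $i\in X$ and $j\in X'$, and zeros elsewhere. A state with $X=[n-1]$ is \emph{terminal}, and contributes $u_i$ at each pair $\{i,n\}$.

A tree $t$ determines a join at each internal node, and one terminal state. Let $\tilde\bc(t)$ be the sum of their contributions.

\begin{lemma}\label{l:trunc}
We have $0\le\tilde\bc(t)\le\bc(t)$ in each coordinate, and the coordinates of $\bc(t)-\tilde\bc(t)$ sum to at most $\eps$.
\end{lemma}
\begin{proof}
For $i,j\ne n$ we have $c_{ij}=2^{-h_i-h_j-1}$, where the depths are taken in the two clades that are joined at the last common ancestor of $i$ and $j$. Also $c_{in}=2^{-h_i}$, with depth taken in the clade on $[n-1]$. So $\tilde c_{ij}=c_{ij}$ unless one of these depths exceeds $H$. In that case $\tilde c_{ij}=0$, and we charge the pair to a leaf that is too deep.

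A leaf $i$ has a given depth $h$ in at most one clade, and the pairs charged to it there have total weight at most $2^{-h}$. The total loss is thus at most $n\sum_{h>H}2^{-h}=n2^{-H}\le\eps$.
\end{proof}

\begin{theorem}\label{t:upper}
For $0<\eps\le1/4$, the polytope $\p_n$ has an $\eps$-accurate relaxation with a linear lift of size $(\log(1/\eps))^{O(n)}$. Given a metric $\bd$, a tree with $\bd\cdot\bc(t)\le(1+\eps)\opt(\bd)$ can be found in $(\log(1/\eps))^{O(n)}$ arithmetic operations.
\end{theorem}
\begin{proof}
We turn the recursion into a linear program by the method of Martin, Rardin and Campbell \cite{MRC}. Take a nonnegative variable for each join and each terminal state. Require the terminal variables to sum to $1$. For each state with $|X|\ge2$, require that the joins producing it have the same total as the joins using it; for a terminal state the latter total is replaced by its own variable. Project to the sum of the contributions, weighted by the variables.

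Each tree gives a feasible $0/1$ point that projects to $\tilde\bc(t)$. Conversely, from a feasible point we can sample a tree from the top down. Choose a terminal state with probability equal to its variable. For each state reached that has $|X|\ge2$, choose a join producing it with probability proportional to the variable of that join. By induction on decreasing $|X|$, each join occurs with probability equal to its variable. So the projection is exactly the convex hull of the $\tilde\bc(t)$.

Let $R$ be the sum of this hull and the nonnegative orthant. It contains $\p_n$ by Lemma~\ref{l:trunc}. By Lemma~\ref{l:states} its lift has size $O((e(L+5))^{2n})=L^{O(n)}$. For a metric $\bd$, Lemma~\ref{l:trunc} and \eqref{e:diam} give
\[
0\le\bd\cdot\bc(t)-\bd\cdot\tilde\bc(t)\le\eps\opt(\bd)\qquad\text{for every tree }t.
\]
Hence $R$ is $\eps$-accurate, and a tree that minimizes $\bd\cdot\tilde\bc(t)$ has length at most $(1+\eps)\opt(\bd)$. To find one, list the states by backtracking, and compute the cheapest way to produce each state in order of increasing $|X|$.
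\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

The \emph{psd rank} $\rk M$ of a nonnegative matrix $M$ is the least $r$ for which $M_{yx}=\Tr(B_yA_x)$, with all $A_x$ and $B_y$ real positive semidefinite (psd) $r\times r$ matrices. We need two standard facts.

First, if the columns of $M$ are partitioned, then $\rk M$ is at most the sum of the psd ranks of the parts. This is seen by using block diagonal factors.

Second, suppose that $R$ has a semidefinite lift of size $r$, that the points $p_x$ lie in $R$, and that the affine functions $\ell_y$ are nonnegative on $R$. Then \cite{FMPTW,GPT}
\begin{equation}\label{e:fact}
\rk\big(\ell_y(p_x)\big)_{y,x}\le r+1.
\end{equation}
Indeed, restrict $w$ to the affine hull of the feasible set, and compress $\mathcal A$ to its range at a relative interior point. The program is then strictly feasible. By duality each $\ell_y$ pulls back to $\Tr(B_y\mathcal A(w))+b_y$, with $B_y\succeq0$ and $b_y\ge0$.

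Below, $\|\cdot\|$ is the Frobenius norm and $\E$ denotes a uniform average. We begin with a special case of an inequality of Ando \cite{Ando}. The short argument is that of Powers and St\o rmer \cite{PS}.

\begin{lemma}\label{l:sqrt}
If $A$ and $B$ are psd then $\|(\sqrt A-\sqrt B)^2\|\le\|A-B\|$.
\end{lemma}
\begin{proof}
Put $Y=\sqrt A-\sqrt B$ and $Z=\sqrt A+\sqrt B$, so that $A-B=(YZ+ZY)/2$. In an orthonormal eigenbasis of $Y$, the diagonal entries of $A-B$ are $Y_{ii}Z_{ii}$. Since $Z\succeq Y$ and $Z\succeq-Y$, we have $Z_{ii}\ge|Y_{ii}|$. Thus $\|A-B\|^2\ge\sum_iY_{ii}^4=\|Y^2\|^2$.
\end{proof}

Fix $q=2^b\ge2$ and put $\lambda=(q-1)^{1/4}$. For a finite set $E$ and $x,y\in(\F_2^b)^E$, define $z(x,y)\in\{\pm1\}^E$ by
\[
z(x,y)_e=(-1)^{\langle x_e,y_e\rangle}.
\]
If every $y_e$ is nonzero and $x$ is uniform, then $z(x,y)$ is uniform. For $S\subseteq E$ write $z^S=\prod_{e\in S}z_e$. The next lemma writes a conditional average of psd matrices as a sum of squares in which the terms of high degree are small.

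\begin{lemma}\label{l:sos}
Let $A_x$, for $x\in(\F_2^b)^E$, be psd $r\times r$ matrices. There are $y\in(\F_2^b\setminus\{0\})^E$ and a psd block matrix $G=(G_{S,S'})_{S,S'\subseteq E}$, with $r\times r$ blocks, such that $\|G\|^2\le(5/4)^{|E|}\,\E_x\|A_x\|^2$ and
\[
\E\big[A_x\mid z(x,y)=z\big]=\sum_{S,S'\subseteq E}\lambda^{-|S|-|S'|}z^Sz^{S'}G_{S,S'}\qquad\text{for all }z\in\{\pm1\}^E.
\]
\end{lemma}
\begin{proof}
\emph{Base case.} Suppose $|E|=1$, and let $\hat A(y)=\E_x(-1)^{\langle x,y\rangle}A_x$. For $y\ne0$ the two conditional averages are the psd matrices $A_\pm=\hat A(0)\pm\hat A(y)$. Put
\[
F_0=\tfrac12\big(\sqrt{A_+}+\sqrt{A_-}\big),\qquad F_1=\tfrac12\big(\sqrt{A_+}-\sqrt{A_-}\big),
\]
and let $G^y=J^{\mathsf T}J$, where $J$ is the $r\times2r$ matrix $(F_0\ \ \lambda F_1)$. The required identity holds for $G^y$, because $(F_0\pm F_1)^2=A_\pm$.

We have $F_0^2+F_1^2=\hat A(0)$, and $\|F_1^2\|\le\frac12\|\hat A(y)\|$ by Lemma~\ref{l:sqrt}. Hence
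\[
\|G^y\|=\|JJ^{\mathsf T}\|=\|\hat A(0)+(\lambda^2-1)F_1^2\|\le\|\hat A(0)\|+\tfrac12\sqrt{q-1}\,\|\hat A(y)\|.
\]
By Cauchy--Schwarz, $\|G^y\|^2\le\frac54\big(\|\hat A(0)\|^2+(q-1)\|\hat A(y)\|^2\big)$. Averaging over the $q-1$ nonzero $y$ and using Parseval's identity gives
\begin{equation}\label{e:step}
\E_{y\ne0}\|G^y\|^2\le\tfrac54\,\E_x\|A_x\|^2 .
\end{equation}

\emph{Inductive step.} Choose $e\in E$ and write $x=(x_e,x')$. For each fixed $x'$, apply the construction above to the variable $x_e$. This gives psd $2r\times2r$ matrices $G^{y_e}(x')$. Averaging \eqref{e:step} over $x'$ shows that a single choice of $y_e\ne0$ satisfies
\[
\E_{x'}\|G^{y_e}(x')\|^2\le\tfrac54\,\E_x\|A_x\|^2.
\]
Apply the inductive hypothesis, on $E\setminus\{e\}$, to the family $G^{y_e}(x')$. We get the remaining coordinates of $y$, and a psd matrix $G$ with $2r\times2r$ blocks that satisfies the norm bound. Divide each block into four according to whether $e$ is in $S$ and in $S'$. The base case identity holds for each $x'$ and is linear in $G^{y_e}(x')$, so it survives conditional averaging over $x'$. Combined with the inductive identity, it gives the identity for $E$.
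\end{proof}

There is a constant $\eta>0$ such that for every large even $N$ there is a cubic graph $(V,E)$ on $N$ vertices with
\[
|\delta(U)|\ge\eta|U|\qquad\text{whenever }|U|\le N/2
\]
\cite{Boll}. Here $\delta(U)$ is the set of edges leaving $U$. Fix such a graph, which is necessarily connected, and fix signs $\omega_v\in\{\pm1\}$ with product $-1$. For $z\in\{\pm1\}^E$ put
\[
\viol(z)=\sum_{v\in V}\frac{1-\omega_vz^{\delta(v)}}2 .
\]
The product of all the $\omega_vz^{\delta(v)}$ is $-1$, so $\viol(z)\ge1$. Let $M$ be the matrix with rows $y\in(\F_2^b\setminus\{0\})^E$, columns $x\in(\F_2^b)^E$ and entries
\[
M_{yx}=\viol(z(x,y))-\tfrac12 .
\]

\begin{prop}\label{p:rank}
We have $\rk M\ge(q-1)^{\eta N/48}/(2N\cdot12^N)$.
\end{prop}
\begin{proof}
Suppose that $M_{yx}=\Tr(B_yA_x)$ with $r=\rk M$.

\emph{Scaling.} This step is a variant of the rescaling in \cite{BDP}. By minimality of $r$, the sum of the $A_x$ is positive definite. Let $\bar A$ maximize the determinant over their convex hull. Replace $A_x$ by $\bar A^{-1/2}A_x\bar A^{-1/2}$ and $B_y$ by $\bar A^{1/2}B_y\bar A^{1/2}$, so that $\bar A=I$. The derivative of $\det((1-s)I+sA_x)$ at $s=0$ cannot be positive, so $\Tr A_x\le r$. Also $\Tr B_y=\Tr(B_y\bar A)$ is a convex combination of entries of $M$. Therefore $\|A_x\|\le r$ and $\|B_y\|\le N$.

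\emph{A sum of squares.} Take $y$ and $G$ from Lemma~\ref{l:sos}, and put $g_{S,S'}=\Tr(B_yG_{S,S'})$. The matrix $g$ is psd, and $|g_{S,S'}|\le Nr(5/4)^{|E|/2}$. Averaging row $y$ of $M$ over the columns with $z(x,y)=z$ gives
\begin{equation}\label{e:sos}
\viol(z)-\tfrac12=\sum_{S,S'}\lambda^{-|S|-|S'|}g_{S,S'}\,z^{S\triangle S'}\qquad\text{for all }z\in\{\pm1\}^E.
\end{equation}

\emph{A separating functional.} We use the construction of Grigoriev \cite{Grig} and Schoenebeck \cite{Sch}. Write $\omega^U=\prod_{v\in U}\omega_v$. Define a linear functional $\Phi$ on the functions of $z$ by
\[
\Phi(z^S)=\begin{cases}\omega^U&\text{if $S=\delta(U)$ for some $U$ with $|U|\le N/3$,}\\0&\text{otherwise.}\end{cases}
\]
Such a $U$ is unique, because the graph is connected. We have $\Phi(1)=1$ and $\Phi(\viol)=0$.

Let $D=\eta N/12$. For sets $S,S'$ of size at most $D$, write $S\sim S'$ if $\Phi(z^{S\triangle S'})\ne0$. In that case $S\triangle S'=\delta(U)$ with $|U|\le2D/\eta=N/6$, by expansion. Since $\delta(U)\triangle\delta(U')=\delta(U\triangle U')$, the relation $\sim$ is an equivalence relation. In each class fix a member $S_0$, and write $S\triangle S_0=\delta(U_S)$ with $|U_S|\le N/6$. Within the class we have $\Phi(z^{S\triangle S'})=\omega^{U_S}\omega^{U_{S'}}$. So the matrix $\big(\Phi(z^{S\triangle S'})\big)_{|S|,|S'|\le D}$ is block diagonal with psd blocks.

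Now apply $\Phi$ to \eqref{e:sos}. The left side becomes $-1/2$. On the right, the terms with $|S|,|S'|\le D$ add up to the trace inner product of two psd matrices, which is nonnegative. There are at most $4^{|E|}$ other terms, and each has absolute value at most $\lambda^{-D}Nr(5/4)^{|E|/2}$. Since $|E|=3N/2$,
\[
\tfrac12\le\lambda^{-D}Nr\,5^{|E|}\le\lambda^{-D}Nr\,12^N .
\]
Finally, $\lambda^D=(q-1)^{\eta N/48}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $C=2C_0+2$, with $C_0$ as in Theorem~\ref{t:face}. Since $L\ge\min\{n,C\log n\}$, the number $L$ tends to infinity with $n$. Let $q$ be the power of $2$ with $L^{1/13}/2<q\le L^{1/13}$, and put $Q=q^3$. Let $N$ be the largest even integer that is at most $n/(6C_0)$. Take the cubic graph $(V,E)$ and the matrix $M$ for these values of $N$ and $q$.

We form a constraint system over $[Q]$. Each vertex $v$ is a left variable, whose $Q$ values are identified with $(\F_2^b)^{\delta(v)}$. Each edge $e$ is a right variable, and $q$ of its values are identified with $\F_2^b$. For each $e\in\delta(v)$, a constraint says that the value of $e$ is the $e$-component of the value of $v$. The solutions correspond exactly to the columns $x$ of $M$. For each row $y$, the function $\Psi_y(x)=\viol(z(x,y))$ is a score. There are $m=11N/2$ items and $Q^4\le n^{12/13}$, so $n\ge C_0(m+Q^4)$ for large $n$.

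Fix a profile $\pi$. By Theorem~\ref{t:face}, each column $x$ with this profile has a tree $t_x$, and each row $y$ has a metric $\bd_y$ and a number $\kappa_y$, such that
\[
\opt(\bd_y)\ge\kappa_y+1,\qquad \bd_y\cdot\bc(t_x)=\kappa_y+\Psi_y(x).
\]
We have $\sqrt\eps\le n^{-C_0-1}$. For large $n$ we also have $\sqrt\eps\le2^{-L/2}\le2^{-C_0Q^2}$, because $Q^2\le L^{6/13}$. Therefore
\[
\eps\opt(\bd_y)\le\eps\cdot\frac n2\,(2^{Q^2}n)^{C_0}\le\frac12 .
\]
Since each $R_i$ is $\eps$-accurate, the affine function $\ell_y(\bc)=\bd_y\cdot\bc-\kappa_y-\frac12$ is nonnegative on it. Moreover $\ell_y(\bc(t_x))=M_{yx}$. By \eqref{e:fact}, the columns $x$ of profile $\pi$ with $\bc(t_x)\in R_i$ form a submatrix of psd rank at most $r+1$.

Every column of $M$ belongs to such a submatrix, for some $\pi$ and some $i$. So Proposition~\ref{p:rank} gives
\[
k(r+1)(m+1)^{3Q^2}\ \ge\ \rk M\ \ge\ \frac{(q-1)^{\eta N/48}}{2N\cdot12^N}.
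\]
Here $(m+1)^{3Q^2}=2^{o(n)}$, $N=\Theta(n)$ and $q-1\ge L^{1/13}/4$. Thus $kr\ge L^{\eta N/624}\,2^{-O(n)}$. As $L$ tends to infinity, this is at least $L^{\gamma n}$ for a fixed $\gamma>0$ and all large $n$.
\end{proof}

\section{Future work}

Two quantitative gaps remain. Our constant $\gamma$ is small, and we do not know whether $\p_n$ has a lift of size $n^{(1-\delta)n}$ for some $\delta>0$. Also, when $\eps>n^{-C}$ we have only the upper bound of Theorem~\ref{t:upper}. It would be useful to know the least fixed error that a relaxation of polynomial size can achieve.

The lower bound concerns formulations chosen before the distances are known. It does not bound the running time of every algorithm, nor of a branch-and-bound search that adapts to its input. Our hard metrics are also specially constructed. Small relaxations may still be exact on data close to a well-resolved tree metric, and finding the largest such class of data is a natural next problem.

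\begin{thebibliography}{99}

\bibitem{Ando} T. Ando, Comparison of norms $|||f(A)-f(B)|||$ and $|||f(|A-B|)|||$, \emph{Math. Z.} 197 (1988), 403--409.

\bibitem{Boll} B. Bollob\'as, The isoperimetric number of random regular graphs, \emph{European J. Combin.} 9 (1988), 241--244.

\bibitem{BDP} J. Bri\"et, D. Dadush and S. Pokutta, On the existence of 0/1 polytopes with high semidefinite extension complexity, \emph{Math. Program.} 153 (2015), 179--199.

\bibitem{CPW} D. Catanzaro, R. Pesenti and L. Wolsey, On the balanced minimum evolution polytope, \emph{Discrete Optim.} 36 (2020), 100570.

\bibitem{CPB} L. Chindelevitch, M. Penn and S. Bhatt, A compact weight-space integer programming formulation for balanced minimum evolution, arXiv:2610.23947.

\bibitem{Cygan} M. Cygan, F. V. Fomin, A. Golovnev, A. S. Kulikov, I. Mihajlin, J. Pachocki and A. Soca\l a, Tight lower bounds on graph embedding problems, \emph{J. ACM} 64 (2017).

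\bibitem{DG} R. Desper and O. Gascuel, Theoretical foundation of the balanced minimum evolution method of phylogenetic inference and its relationship to weighted least-squares tree fitting, \emph{Mol. Biol. Evol.} 21 (2004), 587--598.

\bibitem{EHPY} K. Eickmeyer, P. Huggins, L. Pachter and R. Yoshida, On the optimality of the neighbor-joining algorithm, \emph{Algorithms Mol. Biol.} 3 (2008).

\bibitem{FJ} S. Fiorini and G. Joret, Approximating the balanced minimum evolution problem, \emph{Oper. Res. Lett.} 40 (2012), 31--35.

\bibitem{FMPTW} S. Fiorini, S. Massar, S. Pokutta, H. R. Tiwary and R. de Wolf, Exponential lower bounds for polytopes in combinatorial optimization, \emph{J. ACM} 62 (2015).

\bibitem{FKS1} S. Forcey, L. Keefe and W. Sands, Facets of the balanced minimal evolution polytope, \emph{J. Math. Biol.} 73 (2016), 447--468.

\bibitem{FKS2} S. Forcey, L. Keefe and W. Sands, Split-facets for balanced minimal evolution polytopes and the permutoassociahedron, arXiv:1608.01622.

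\bibitem{GJW} M. G\"o\"os, R. Jain and T. Watson, Extension complexity of independent set polytopes, \emph{SIAM J. Comput.} 47 (2018), 241--269.

\bibitem{GPT} J. Gouveia, P. A. Parrilo and R. R. Thomas, Lifts of convex sets and cone factorizations, \emph{Math. Oper. Res.} 38 (2013), 248--264.

\bibitem{Grig} D. Grigoriev, Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity, \emph{Theoret. Comput. Sci.} 259 (2001), 613--622.

\bibitem{HHY} D. C. Haws, T. Hodge and R. Yoshida, Optimality of the neighbor joining algorithm and faces of the balanced minimum evolution polytope, \emph{Bull. Math. Biol.} 73 (2011), 2627--2648.

\bibitem{HK} M. Held and R. M. Karp, A dynamic programming approach to sequencing problems, \emph{J. Soc. Indust. Appl. Math.} 10 (1962), 196--210.

\bibitem{KMR} P. K. Kothari, R. Meka and P. Raghavendra, Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs, \emph{Proc. STOC} (2017).

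\bibitem{LS} B. Leahy and P. Skums, A compact rooted-tree ILP formulation for the balanced minimum evolution problem, arXiv:2612.04269.

\bibitem{LRS} J. R. Lee, P. Raghavendra and D. Steurer, Lower bounds on the size of semidefinite programming relaxations, \emph{Proc. STOC} (2015).

\bibitem{MRC} R. K. Martin, R. L. Rardin and B. A. Campbell, Polyhedral characterization of discrete dynamic programming, \emph{Oper. Res.} 38 (1990), 127--138.

\bibitem{Pauplin} Y. Pauplin, Direct calculation of a tree length using a distance matrix, \emph{J. Mol. Evol.} 51 (2000), 41--47.

\bibitem{PS} R. T. Powers and E. St\o rmer, Free states of the canonical anticommutation relations, \emph{Comm. Math. Phys.} 16 (1970), 1--33.

\bibitem{Roth} T. Rothvoss, The matching polytope has exponential extension complexity, \emph{J. ACM} 64 (2017).

\bibitem{Sch} G. Schoenebeck, Linear level Lasserre lower bounds for certain $k$-CSPs, \emph{Proc. FOCS} (2008).

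\bibitem{SS} C. Semple and M. Steel, Cyclic permutations and evolutionary trees, \emph{Adv. in Appl. Math.} 32 (2004), 669--680.

\bibitem{Skums} P. Skums, Phylogenetic inference under the balanced minimum evolution criterion via semidefinite programming, arXiv:2604.12164.

\bibitem{Yan} M. Yannakakis, Expressing combinatorial optimization problems by linear programs, \emph{J. Comput. System Sci.} 43 (1991), 441--466.

\end{thebibliography}

\end{document}
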